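\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\hcal}{{\mathcal H}}
\newcommand{\lcal}{{\mathcal L}}
\newcommand{\ccf}{\chi_{\rm CF}}
\newcommand{\wccf}{w\chi_{\rm CF}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title[Conflict free colorings without GCH]
{Conflict free colorings of almost disjoint set-systems without GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 05C15}
\keywords{conflict free coloring, almost disjoint, linear hypergraph, Martin's axiom}

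\begin{document}

\begin{abstract}
Let $\ccf(\lambda,\kappa,d)$ be the supremum of the conflict free chromatic numbers of $d$-almost disjoint families of $\lambda$ sets of size $\kappa$. Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy computed it for finite $\kappa$ under GCH. We study it without GCH. For an infinite cardinal $\rho$ we define cardinals $\theta_n(\rho)$ that are bounded by $\lfloor (n-1)/2\rfloor$ exponentiations, interspersed with successors, and prove the following.
\begin{itemize}
\item $\ccf(\theta_n(\rho),t,k+1)>\rho$ whenever $k<t\le nk$. The previous ZFC bound used $n-2$ exponentiations.
\item $\ccf(\lambda,t,k+1)=\lambda$ for all infinite $\lambda$ and $k<t\le 2k$. This solves a problem of the four authors.
\item $\ccf(\theta_n(\kappa),\kappa,k+1)\ge\lfloor nk/2\rfloor+2$ for infinite $\kappa$, and $\ccf(\kappa^+,\kappa,d)=d+1$ for regular $\kappa$ and $2\le d<\omega$.
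\item The number of exponentiations is optimal: the $\theta_n(\rho)$ are the exact thresholds in models with arbitrarily large gaps between any finite number of consecutive beths.
\item The GCH values survive the addition of Cohen reals. Hence the continuum function does not determine $\ccf(\lambda,t,k+1)$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A coloring of $\bigcup\acal$ is {\em conflict free} if on every $A\in\acal$ some color occurs exactly once. The least number of colors in such a coloring is $\ccf(\acal)$. If points may be left uncolored, the least number is $\wccf(\acal)$. With $\chi(\acal)$ the ordinary chromatic number, we have $\chi(\acal)\le\ccf(\acal)\le\wccf(\acal)+1$.

A family is {\em $d$-almost disjoint} if any two of its members share fewer than $d$ points. A {\em $(\lambda,\kappa,d)$-system} is a $d$-almost disjoint family of $\lambda$ sets of size $\kappa$. The suprema of the three chromatic numbers over all such systems are denoted by $\chi(\lambda,\kappa,d)$, $\ccf(\lambda,\kappa,d)$ and $\wccf(\lambda,\kappa,d)$. Throughout, $\lambda$, $\kappa$, $\rho$ are infinite cardinals, $k,t,n$ are positive integers, and $t$ takes the place of $\kappa$ when the sets are finite.

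These functions were introduced by Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy \cite{HJSS}, who built on the study of $\chi$ in \cite{EHR} and \cite{EGH}. Their main result on finite sets, \cite[Theorem 3.9]{HJSS}, says that under GCH, for $k<t$, the number $\ccf(\lambda,t,k+1)$ is infinite and
\begin{equation}\label{eq:gch}
\ccf(\lambda,t,k+1)\le\rho\iff\lambda<\rho^{+(n-1)},
\qquad\text{where } n=\lceil t/k\rceil .
\end{equation}
The implication from right to left holds in ZFC \cite[Theorem 2.1]{HJSS}. In the other direction, the Erd\H os--Rado theorem gives
\begin{equation}\label{eq:er}
\ccf(\beth_{n-2}(\rho)^+,t,k+1)>\rho
\end{equation}
for $n\ge3$ \cite[Corollary 3.6]{HJSS}, while the case $n=2$ was left partly open \cite[Problem 3.1]{HJSS}. For infinite sets they proved in ZFC that
\begin{equation}\label{eq:up}
\wccf(\kappa^{+(n-1)},\kappa,k+1)\le\lfloor (nk+1)/2\rfloor+1,
\end{equation}
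see \cite[Theorem 5.1]{HJSS}. For $k=1$ and for even $k$ they showed that this many colors are needed at $\beth_{n-1}(\kappa)$. Later, Soukup \cite{So} and Kojman \cite{Ko} obtained ZFC bounds for families with infinite intersections. We deal here with finite $k$ only.

We shall show that about half of the exponentiations in these lower bounds can be removed, and that the remaining ones cannot.

Recall that $\mu^+\nrightarrow[\mu^+]^2_\mu$ asserts the existence of a map $c:[\mu^+]^2\to\mu$ that takes every value on $[X]^2$ whenever $X\subset\mu^+$ has size $\mu^+$. Todor\v cevi\'c \cite{To} proved this for all regular $\mu$. Put $\nu^\sharp=\nu^+$ if $\nu^+\nrightarrow[\nu^+]^2_\nu$, and $\nu^\sharp=\nu^{++}$ otherwise. The second case requires $\nu$ to be singular, and we know of no model in which it occurs. In both cases $\nu^\sharp=\mu^+$ for some $\mu\in\{\nu,\nu^+\}$ with $\mu^+\nrightarrow[\mu^+]^2_\mu$. Define $\theta_n=\theta_n(\rho)$ by
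\[
\theta_1=\rho,\qquad \theta_2=\min\{2^\rho,\rho^\sharp\},\qquad
\theta_{n+2}=\min\bigl\{2^{\theta_{n+1}},\,(2^{\theta_n})^\sharp\bigr\}.
\]
Then $\theta_n<\theta_{n+1}\le 2^{\theta_n}$, so GCH gives $\theta_n=\rho^{+(n-1)}$. If $\rho$ is regular then $\theta_2=\rho^+$. The second term of the recursion bounds $\theta_n$ by $\lfloor (n-1)/2\rfloor$ exponentiations, interspersed with successors.

\begin{theorem}\label{tm:zfc}
The following hold in ZFC for $n\ge2$.
\begin{enumerate}[\rm (a)]
\item $\chi(\theta_n(\rho),n,2)>\rho$, and $\ccf(\theta_n(\rho),t,k+1)>\rho$ for $k<t\le nk$.
\item $\ccf(\lambda,t,k+1)=\lambda$ for $k<t\le2k$.
\item $\ccf(\theta_n(\kappa),\kappa,k+1)\ge\lfloor nk/2\rfloor+2$, and consequently\\
$\wccf(\theta_n(\kappa),\kappa,k+1)\ge\lfloor nk/2\rfloor+1$.
\end{enumerate}
\end{theorem}

Part (b) solves \cite[Problem 3.1]{HJSS}. By part (a), the formula \eqref{eq:gch} for regular $\rho$ needs GCH only at every other cardinal (corollary \ref{cor:half}). Part (c) determines $\ccf(\kappa^+,\kappa,d)$ in ZFC for regular $\kappa$ (corollary \ref{cor:succ}). The next theorem shows that these bounds are attained.

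\begin{theorem}\label{tm:sharp}
Assume GCH, and let $\omega=\nu_0<\nu_1<\dots<\nu_N$ be regular cardinals, $1\le N<\omega$. There is a cofinality preserving forcing extension in which $2^\theta=\nu_{j+1}$ for $\nu_j\le\theta<\nu_{j+1}$, GCH holds from $\nu_N$ on, and the following are true.
\begin{enumerate}[\rm (a)]
\item If $\theta_2(\rho)=\rho^+$, in particular if $\rho$ is regular, then for all $\lambda$ and $k<t$,
\[
\ccf(\lambda,t,k+1)\le\rho\iff\lambda<\theta_{\lceil t/k\rceil}(\rho).
\]
\item If $\nu_1\ge\omega_2$, $n\ge2$ and $\theta_n(\omega)\le\lambda<\theta_{n+1}(\omega)$, then
\[
\ccf(\lambda,\omega,k+1)=\wccf(\lambda,\omega,k+1)+1=\lfloor nk/2\rfloor+2 .
\]
\end{enumerate}
\end{theorem}

If $\nu_{j+1}>\nu_j^+$ for all $j<N$, then in this model
\[
\theta_{2j+1}(\omega)=\beth_j=\nu_j\quad\text{and}\quad\theta_{2j+2}(\omega)=\beth_j^+\qquad(j\le N).
\]
Since the $\nu_j$ may be arbitrarily far apart, $\lfloor (n-1)/2\rfloor$ is the least number of exponentiations that a ZFC bound can use. One might now hope that the equivalence in (a) is a theorem of ZFC. It is not.

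\begin{theorem}\label{tm:cohen}
Add any number of Cohen reals to a model of GCH. In the extension \eqref{eq:gch} holds for all $\lambda$, $\rho$ and $k<t$, and theorem \ref{tm:zfc}(c) holds with $\kappa^{+(n-1)}$ in place of $\theta_n(\kappa)$.
\end{theorem}

So the least $\lambda$ with $\ccf(\lambda,t,k+1)>\rho$ lies between $\rho^{+(n-1)}$ and $\theta_n(\rho)$, where $n=\lceil t/k\rceil$, and both ends can be attained with the same continuum function. For instance, $\ccf(\omega_2,3,2)$ equals $\omega$ in the model of theorem \ref{tm:sharp} with $N=1$ and $\nu_1=\omega_3$, and it equals $\omega_1$ after adding $\omega_3$ Cohen reals. We do not know whether $\theta_n(\rho)$ can be attained with {\em every} possible continuum function; see problem \ref{pr:c}.

Part I contains the proof of theorem \ref{tm:zfc}. The use of edge labels to step up by one exponentiation goes back to the work of Erd\H os, Galvin and Hajnal \cite{EGH} on the simultaneous chromatic number. Related constructions appear in \cite[Section 6]{HJSS} and, for triple systems, in \cite{Li}. The main new step is lemma \ref{lm:two}, which gains two points per edge for one exponentiation. Part II contains the proofs of theorems \ref{tm:sharp} and \ref{tm:cohen}. There we use the method of extending partial colorings from \cite[Section 5]{HJSS}, and iterations of the kind used for generalized Martin's axiom in \cite{Ba} and \cite{Sh}.

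Our notation follows \cite{Ku}. A family of at most $\lambda$ sets can be padded with disjoint sets, so in proving lower bounds we only estimate sizes from above.

\bigskip
\begin{center}
{\sc Part I. Results in ZFC}
\end{center}

\section{Stepping up labeled systems}

\begin{definition}
Let $\sigma$ be an infinite cardinal. A {\em $\sigma$-labeled $n$-system} consists of a set $V$ of vertices, edges $e_i\in[V]^n$, labels $\ell(i)<\sigma$ and roots $r(i)\in e_i$, for $i\in I$, such that
\begin{enumerate}[(i)]
\item $|e_i\cap e_j|\le1$ for $i\ne j$,
\item $|\{i\in I:r(i)=v\}|\le\sigma$ for every $v\in V$.
\end{enumerate}
Its {\em size} is $|V|+|I|$. It is {\em hard} if for every $f:V\to\sigma$ there is $i\in I$ with $f[e_i]=\{\ell(i)\}$.
\end{definition}

For $n=1$ edges may be repeated. The roots will be needed only in section \ref{sc:inf}.

For the next three lemmas fix cardinals $\sigma\le\lambda<\mu=\mu^\lambda$ and a hard $\sigma$-labeled $n$-system $\hcal$ of size at most $\lambda$, with the notation above. Let $W=\lambda^+\times\mu$, and call $\{\xi\}\times\mu$ {\em level $\xi$} of $W$. A {\em guess} is a pair $\gamma=(\xi,z)$ where $\xi<\lambda^+$ and $z$ is an injection of $I$ into the levels below $\xi$. There are exactly $\mu$ guesses. We call $\gamma$ {\em correct} for $g:W\to\sigma$ if $g(z(i))=\ell(i)$ for every $i$ such that $g$ takes the value $\ell(i)$ on level $\xi$.

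\begin{lemma}\label{lm:guess}
Every $g:W\to\sigma$ has a correct guess.
\end{lemma}

\begin{proof}
Call a color frequent if it occurs on $\lambda^+$ levels. As $\sigma\le\lambda$, there is $\xi<\lambda^+$ such that only frequent colors occur on level $\xi$, and every frequent color occurs on $\lambda$ levels below $\xi$. For those $i$ whose label is frequent, choose distinct points $z(i)$ of color $\ell(i)$ below level $\xi$. Extend $z$ to an injection on $I$ in any way.
\end{proof}

We shall use the following remark three times. Let $T$ and $T'$ be disjoint subsets of levels $\xi$ and $\xi'$, where $\xi\le\xi'$, and let $S$ lie below level $\xi$. Then $T\cup S$ misses $T'$, so for any set $S'$,
\begin{equation}\label{eq:lev}
(T\cup S)\cap(T'\cup S')\subset S'.
\end{equation}

\begin{lemma}\label{lm:one}
There is a hard $\sigma$-labeled $(n+1)$-system of size $\mu$.
\end{lemma}

\begin{proof}
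The vertex set is $W$. For each guess $\gamma=(\xi,z)$ choose an injection $v\mapsto v^\gamma$ of $V$ into level $\xi$, so that the ranges are pairwise disjoint. Write $e_i^\gamma$ for the image of $e_i$. The edge with index $(\gamma,i)$ is
\[
e_i^\gamma\cup\{z(i)\},
\]
with label $\ell(i)$ and root $r(i)^\gamma$. Two edges with the same guess share at most one point because $z$ is injective. For edges with different guesses this follows from \eqref{eq:lev}. Condition (ii) holds because the copies of $V$ are disjoint.

Given $g:W\to\sigma$, let $\gamma=(\xi,z)$ be correct for $g$. Since $\hcal$ is hard, $g[e_i^\gamma]=\{\ell(i)\}$ for some $i$. Then $\ell(i)$ occurs on level $\xi$, so $g(z(i))=\ell(i)$ too.
\end{proof}

\begin{lemma}\label{lm:two}
If $\mu^+\nrightarrow[\mu^+]^2_\mu$, then there is a hard $\sigma$-labeled $(n+2)$-system of size $\mu^+$.
\end{lemma}

\begin{proof}
Let $c$ witness the partition relation, with the guesses as its values. The vertex set is $\mu^+\times W$, and we call $\{\alpha\}\times W$ {\em column $\alpha$}. For $\alpha<\beta<\mu^+$ with $c(\alpha,\beta)=(\xi,z)$, choose an injection $v\mapsto v^{\alpha\beta}$ of $V$ into level $\xi$ of column $\beta$. The ranges can be made pairwise disjoint, since $|\beta|\le\mu$. The edge with index $(\alpha,\beta,i)$ is
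\[
e_i^{\alpha\beta}\cup\{(\alpha,z(i)),\,(\beta,z(i))\},
\]
with label $\ell(i)$ and root $r(i)^{\alpha\beta}$. Condition (ii) is again clear.

To check (i), take distinct indices $(\alpha,\beta,i)$ and $(\alpha',\beta',i')$ with $\beta\le\beta'$. If $\beta<\beta'$, the first edge misses column $\beta'$, and the second has only one point outside that column. If $\beta=\beta'$ and $\alpha\ne\alpha'$, the intersection lies in column $\beta$, and \eqref{eq:lev} applies. If $(\alpha,\beta)=(\alpha',\beta')$, the intersection is a copy of $e_i\cap e_{i'}$.

Now let $f:\mu^+\times W\to\sigma$, and put $g_\alpha(w)=f(\alpha,w)$. Each $g_\alpha$ has a correct guess. There are $\mu$ guesses and at most $\sigma^\lambda\le\mu$ maps from $I$ to $\sigma$. Hence there are a set $X\subset\mu^+$ of size $\mu^+$ and a guess $\gamma=(\xi,z)$ such that $\gamma$ is correct for all $g_\alpha$, $\alpha\in X$, and $g_\alpha\circ z$ does not depend on $\alpha\in X$. Choose $\alpha<\beta$ in $X$ with $c(\alpha,\beta)=\gamma$. Since $\hcal$ is hard, $f[e_i^{\alpha\beta}]=\{\ell(i)\}$ for some $i$. Then $g_\beta$ takes the value $\ell(i)$ on level $\xi$, so
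\[
g_\alpha(z(i))=g_\beta(z(i))=\ell(i).
\]
Thus the whole edge with index $(\alpha,\beta,i)$ has color $\ell(i)$.
\end{proof}

\begin{theorem}\label{tm:hard}
For all $\rho$ and $n$ there is a hard $\sigma$-labeled $n$-system of size at most $\theta_n(\rho)$, for some $\sigma$ with $\rho\le\sigma\le\theta_n(\rho)$.
\end{theorem}

\begin{proof}
For $n=1$ take $\sigma=\rho$, a single vertex, and one edge of each label.

For $n=2$, lemma \ref{lm:one} gives a system of size $2^\rho$. To get one of size $\rho^\sharp$, write $\rho^\sharp=\sigma^+$ and let $c$ witness $\sigma^+\nrightarrow[\sigma^+]^2_\sigma$. Take all pairs from $\sigma^+$ as edges, label them by $c$, and root each at its larger element. This system is hard because every $f:\sigma^+\to\sigma$ is constant on a set of size $\sigma^+$.

For $n+2$, lemma \ref{lm:one} with $\lambda=\theta_{n+1}$ gives a system of size $2^{\theta_{n+1}}$. Lemma \ref{lm:two} with $\lambda=\theta_n$ and $\mu^+=(2^\lambda)^\sharp$ gives one of size $(2^{\theta_n})^\sharp$. Here $\mu$ is $2^\lambda$ or $(2^\lambda)^+$, so $\mu^\lambda=\mu$.
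\end{proof}

\section{Lower bounds for systems of finite sets}

We begin with the case $t\le2k$, which needs no labels.

\begin{proof}[Proof of theorem \ref{tm:zfc}(b)]
The inequality $\le$ is trivial. For even $t$ the result follows from $\ccf(\lambda,t,t/2+1)=\lambda$, which is \cite[Corollary 3.3]{HJSS}. So let $t=2j-1$, where $2\le j\le k$. If $j=2$, the family $[\lambda]^3$ works.

Let $j\ge3$. Take pairwise disjoint sets $X_{\gamma\alpha}$, for $\gamma,\alpha<\lambda$, of size $j-2$ and disjoint from $\lambda$. Our family consists of the sets
\[
A(\gamma,\{\alpha,\beta\})=\{\gamma,\alpha,\beta\}\cup X_{\gamma\alpha}\cup X_{\gamma\beta},
\]
where $\gamma,\alpha,\beta<\lambda$ are distinct. Two of them with different $\gamma$ share at most $3$ points. Two with the same $\gamma$ share at most $2+(j-2)$ points. So this is a $(\lambda,t,k+1)$-system.

Consider a coloring with $\tau<\lambda$ colors. Some monochromatic set $Y\subset\lambda$ is infinite and has size greater than $\tau^{j-2}$. Pick $\gamma\in Y$. There are distinct $\alpha,\beta\in Y\setminus\{\gamma\}$ such that $X_{\gamma\alpha}$ and $X_{\gamma\beta}$ carry the same set of colors. No color occurs exactly once on $A(\gamma,\{\alpha,\beta\})$.
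\end{proof}

The next lemma uses the blow-up from the proof of \cite[Theorem 3.1]{HJSS}.

\begin{lemma}\label{lm:fin}
Let $n\ge2$ and $\rho\le\sigma$. If there is a hard $\sigma$-labeled $n$-system of size at most $\lambda$, then $\chi(\lambda,n,2)>\rho$, and $\ccf(\lambda,t,k+1)>\rho$ for $k<t\le nk$.
\end{lemma}

\begin{proof}
The first assertion is immediate. It implies $\lambda>\rho$, so the case $t\le2k$ follows from theorem \ref{tm:zfc}(b).

Let $t>2k$, so that $n\ge3$, and put $j=\lceil t/n\rceil\le k$. We have $2j\le t$: this is clear for $j=1$, and otherwise $t\ge3(j-1)+1\ge2j$. Hence $t$ is a sum of $j$ integers from the interval $[2,n]$. So we can choose $t$-element sets $A_i\subset e_i\times j$ that meet each $e_i\times\{u\}$, $u<j$, in at least two points. They form a $(k+1)$-almost disjoint family.

A coloring $f:V\times j\to\rho$ induces the coloring $v\mapsto\langle f(v,u):u<j\rangle$ of $V$ with $\rho$ colors, and some $e_i$ is monochromatic under it. Then no color occurs exactly once on $A_i$.
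\end{proof}

Theorem \ref{tm:hard} and lemma \ref{lm:fin} prove theorem \ref{tm:zfc}(a).

\begin{corollary}\label{cor:half}
Let $\rho$ be regular, $k<t$ and $n=\lceil t/k\rceil$. Suppose that of any two consecutive cardinals among $\rho,\rho^+,\dots,\rho^{+(n-2)}$ at least one satisfies $2^\theta=\theta^+$. Then \eqref{eq:gch} holds for all $\lambda$.
\end{corollary}

\begin{proof}
Induction gives $\theta_m(\rho)=\rho^{+(m-1)}$ for $m\le n$. Apply theorem \ref{tm:zfc}(a) and \cite[Theorem 2.1]{HJSS}.
\end{proof}

A single pair of consecutive failures may destroy \eqref{eq:gch}, as theorem \ref{tm:sharp} with $N=1$ and $\nu_1=\omega_3$ shows.

For conflict free colorings of finite sets there is also a simpler double step, which needs no partition relation.

\begin{proposition}\label{pr:plain}
If $k<t$ and $\ccf(\lambda,t,k+1)>\rho$, then
\[
\ccf((2^\lambda)^+,t+2k,k+1)>\rho .
\]
\end{proposition}

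\begin{proof}
Let $\acal$ witness the hypothesis; note that $\rho<\lambda$. For every pair $\alpha<\beta<(2^\lambda)^+$ take a copy of $\acal$ on new points, and add the set $\{\alpha,\beta\}\times\{A\}\times k$ to the copy of each $A\in\acal$. The resulting family is $(k+1)$-almost disjoint. Given a coloring $f$ with $\rho$ colors, there are $\alpha<\beta$ with $f(\alpha,A,u)=f(\beta,A,u)$ for all $A$ and $u$. In the corresponding copy of $\acal$ some member has no unique color, and the added points do not create one.
\end{proof}

Start from $\rho^+$ if $n$ is even, using theorem \ref{tm:zfc}(b), and from $(2^\rho)^+$ if $n$ is odd, using \eqref{eq:er}. Iterating proposition \ref{pr:plain} then gives a bound with $\lfloor (n-1)/2\rfloor$ exponentiations in which $\sharp$ does not appear, and which never exceeds $\beth_{n-2}(\rho)^+$.

\section{Lower bounds for systems of infinite sets}\label{sc:inf}

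\begin{lemma}\label{lm:inf}
Let $\kappa\le\sigma\le\lambda$. If there is a hard $\sigma$-labeled $n$-system of size at most $\lambda$, then $\ccf(\lambda,\kappa,k+1)\ge\lfloor nk/2\rfloor+2$.
\end{lemma}

\begin{proof}
Put $x=\lfloor nk/2\rfloor+1$. We construct a family that has no conflict free coloring with $x$ colors.

Let $D=\{0,\dots,x\}^x$, and let $\lcal$ be the set of axis-parallel lines of this finite grid. Each $L\in\lcal$ has a direction $a(L)<x$. The lines of any one direction partition $D$ into $(x+1)^{x-1}$ parts.

Let $B=\omega\times\sigma$, with levels $\{m\}\times\sigma$. A {\em plan} is a triple $(m,M,y)$, where $m<\omega$, $M\subset x$, and $y$ is an injection of $\lcal\times M\times2$ into the levels below $m$. The plan {\em fits} $g:B\to x$ if $g$ maps level $m$ into $M$ and $g(y(L,a,\varepsilon))=a$ for all $(L,a,\varepsilon)$. Every $g$ is fitted by some plan: let $M$ be the set of colors occurring on infinitely many levels, and take $m$ large. There are $\sigma$ plans, so we may regard the labels of the given system as plans.

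For each vertex $v$ take the {\em block} $B_v=\{v\}\times B$. Let $i\in I$ have label $(m,M,y)$. On level $m$ of $B_{r(i)}$ reserve a copy $D_i$ of $D$ and sets $T_{i,L}$ of size $\kappa$, for $L\in\lcal$. By condition (ii), all reserved sets can be chosen pairwise disjoint. Write $L_i$ for the copy of $L$ in $D_i$. For each $L$ there are at most $2(x-1)\le nk$ points
\[
y(L,a,\varepsilon),\qquad a\in M\setminus\{a(L)\},\ \varepsilon<2 .
\]
Assign each of them to a vertex of $e_i$, at most $k$ to any one vertex. Let $S_{i,L}$ consist of the copies of these points in the blocks of the assigned vertices, and put
\[
A_{i,L}=L_i\cup T_{i,L}\cup S_{i,L}.
\]
This defines at most $\lambda$ sets of size $\kappa$.

If $L\ne L'$, then $A_{i,L}\cap A_{i,L'}=L_i\cap L'_i$ has at most one point. If $i\ne i'$, then $A_{i,L}\cap A_{i',L'}$ lies in a single block. The trace of either set on that block consists of a possibly empty reserved part on one level and at most $k$ points below that level. By \eqref{eq:lev} the intersection has at most $k$ points. So the family is $(k+1)$-almost disjoint.

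Suppose that $f:V\times B\to x$ is conflict free on it. Color each vertex $v$ by a plan that fits $f(v,\cdot)$. By hardness there is an $i$ whose label $(m,M,y)$ fits $f(v,\cdot)$ for all $v\in e_i$. For every $L$, all colors on $A_{i,L}$ belong to $M$, and those other than $a(L)$ occur twice on $S_{i,L}$. Hence $a(L)$ occurs exactly once on $A_{i,L}$, and at most once on $L_i$. It follows that each color occurs at most $(x+1)^{x-1}$ times on $D_i$. This is impossible, since $|D_i|=(x+1)^x>x(x+1)^{x-1}$.
\end{proof}

Together with theorem \ref{tm:hard}, this proves theorem \ref{tm:zfc}(c). Comparing the case $n=2$ with \eqref{eq:up}, we obtain exact values in ZFC.

\begin{corollary}\label{cor:succ}
If $\kappa$ is regular and $2\le d<\omega$, then
\[
\wccf(\kappa^+,\kappa,d)=d\quad\text{and}\quad\ccf(\kappa^+,\kappa,d)=d+1 .
\]
\end{corollary}

\bigskip
\begin{center}
{\sc Part II. Consistency results}
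\end{center}

\section{Consistent upper bounds}

We treat finite and infinite sets together. A {\em coloring problem} is given by an integer $k\ge1$ and one of the following two kinds of data.
\begin{itemize}
\item[(F)] The sets have a fixed finite size $t>k$, and the set of colors is an infinite cardinal $\rho$. A coloring is {\em good} on $A$ if some color occurs exactly once on $A$. We put $b=t-1$.
\item[(I)] The sets are countably infinite, and the set of colors is $x\cup\{*\}$, where $1\le x<\omega$. A coloring is {\em good} on $A$ if some color other than $*$ occurs exactly once on $A$. We put $b=2x-1$.
\end{itemize}
The color $*$ stands for ``uncolored''. The following is a variant of \cite[Definition 5.2]{HJSS}.

\begin{definition}
Fix a coloring problem, and let $m\ge0$ be an integer. $E(\lambda,m)$ is the following statement. Suppose that $|V|<\lambda$, that $\acal$ is a $(k+1)$-almost disjoint family of subsets of $V$ of the prescribed size, and that $f$ is a partial coloring of $V$ with $|A\cap\dom f|\le b-mk$ for all $A\in\acal$. Then $f$ extends to a coloring of $V$ that is good on every $A\in\acal$.
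\end{definition}

The statement becomes weaker if $\lambda$ decreases or $m$ increases, and it is trivial if $b<mk$. In case (F) it also becomes weaker if the number of colors increases from $\rho'$ to $\rho$. Indeed, replace the values of $f$ outside $\rho'$ by $0$, extend, and then restore these values. A point with a unique color still has a unique color afterwards.

Given $\acal$, call $Y\subset V$ {\em closed} if $|A\cap Y|>k$ implies $A\subset Y$ for all $A\in\acal$. Intersections of closed sets and unions of chains of closed sets are closed. Any $k+1$ points lie in at most one member of $\acal$, and the members are countable. So the closure of $Y$ has size at most $|Y|+\omega$.

The first lemma follows the proofs of \cite[Theorems 2.1 and 5.5]{HJSS}.

\begin{lemma}\label{lm:basic}
\begin{enumerate}[\rm (1)]
\item In case {\rm (F)}, $E(\rho,0)$ and $E(\rho^+,1)$ hold.
\item If $\lambda>\omega$, then $E(\lambda,m)$ implies $E(\lambda^+,m+1)$.
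\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the points outside $\dom f$ free. For $E(\rho,0)$, color the free points injectively, avoiding $\ran f$. This works because every $A$ has a free point.

For $E(\rho^+,1)$, well-order the free points in type at most $\rho$. Every $A$ has at least $k+1$ free points, so fewer than $\rho$ members have a given point $v$ as their last free point. Give $v$ a color that differs from those of all earlier free points and from the values of $f$ on these members. Then the last free point of each $A$ has a unique color on $A$.

(2) We may assume $V=\lambda$. Let $Y_\alpha$ be the closure of $\alpha$. These sets form a continuous chain, and $|Y_\alpha|<\lambda$ for $\alpha<\lambda$. We build increasing colorings $g_\alpha\supset f\rest Y_\alpha$ of $Y_\alpha$ that are good on all members contained in $Y_\alpha$. At limits we take unions. This works because a member contained in the union has $k+1$ points in an earlier $Y_\alpha$. To obtain $g_{\alpha+1}$, apply $E(\lambda,m)$ to $g_\alpha\cup f\rest Y_{\alpha+1}$ and to the members contained in $Y_{\alpha+1}$ but not in $Y_\alpha$. Each of them has at most $k$ points in $Y_\alpha$, hence at most $b-mk$ points that are already colored.
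\end{proof}

For finite sets and empty $f$, the next lemma is contained in \cite[Theorem 2.2]{HJSS}, which extends \cite[Theorem 5.6]{EGH}.

\begin{lemma}\label{lm:ma}
$MA_\lambda$ implies $E(\lambda^+,2)$ for every coloring problem.
\end{lemma}

\begin{proof}
Let $V$, $\acal$, $f$ be given. A condition is a pair $(p,J)$, where $p$ is a finite partial function on $V\setminus\dom f$ and $J$ is a finite subset of $\acal$, subject to the following.
\begin{itemize}
\item[(F)] $p$ has values in $\omega$, $J=\emptyset$, and $f\cup p$ is good on every member contained in its domain.
\item[(I)] $p$ has values in $x$, $f\cup p$ is good on every $A\in J$, and $|A\cap\dom p|\le2k$ for every $A\in\acal\setminus J$.
\end{itemize}
Let $(q,K)\le(p,J)$ if $q\supset p$, $K\supset J$ and $\dom(q\setminus p)\cap\bigcup J=\emptyset$. With a condition $(p,J)$ we associate the finite family
\[
J^*=J\cup\{A\in\acal:|A\cap\dom p|>k\}.
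\]

Suppose that $p\cup q$ is a function, $\dom(q\setminus p)$ misses $\bigcup J^*$, and $\dom(p\setminus q)$ misses $\bigcup K^*$. Then $(p\cup q,J\cup K)$ is a common extension of $(p,J)$ and $(q,K)$. Indeed, $p\cup q$ coincides with $p$ on the members of $J^*$ and with $q$ on those of $K^*$. Any other member has at most $2k$ points in $\dom(p\cup q)$, and in case (F) it is therefore not completely colored.

We check the ccc. Assume that the conditions $(p_\alpha,J_\alpha)$, $\alpha<\omega_1$, are pairwise incompatible. We may assume that the domains form a $\Delta$-system, that the $p_\alpha$ agree on its kernel, and that the $J^*_\alpha$ form a $\Delta$-system with kernel $J$. Let $D_\alpha$ be $\dom p_\alpha$ minus the kernel, and $K_\alpha=J^*_\alpha\setminus J$. We may assume that $|D_\alpha|$ and $|K_\alpha|$ are constant. As $\bigcup J$ is countable, we may also assume that no $D_\alpha$ meets it.

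For $\alpha<\beta$, now, $D_\alpha$ meets $\bigcup K_\beta$ or $D_\beta$ meets $\bigcup K_\alpha$. Enumerate each $D_\alpha$ and $K_\alpha$ and apply Ramsey's theorem. We get a set $H$ of order type $\omega$, points $v_\alpha\in D_\alpha$ and members $A_\alpha\in K_\alpha$ such that either $v_\alpha\in A_\beta$ for all $\alpha<\beta$ in $H$, or $v_\beta\in A_\alpha$ for all $\alpha<\beta$ in $H$. In both cases two distinct members share more than $k$ points, a contradiction.

In case (F), any $v\notin\dom(f\cup p)$ can be added to $\dom p$. A member that becomes completely colored in this way has more than $k$ points in $\dom p\cup\{v\}$. So there are only finitely many such members, and we give $v$ a color from $\omega$ that occurs on none of them.

In case (I), any $A\in\acal\setminus J$ can be added to $J$. The function $f\cup p$ colors at most $b=2x-1$ points of $A$, so some color $a<x$ occurs at most once on $A$. If it occurs once, then $(p,J\cup\{A\})$ is a condition. Otherwise pick $v\in A\setminus\dom(f\cup p)$ outside all members of $J^*\setminus\{A\}$. Then $(p\cup\{(v,a)\},J\cup\{A\})$ is a condition extending $(p,J)$, since any other member containing $v$ has at most $k+1\le2k$ points in the new domain.

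A filter meeting these at most $\lambda$ dense sets yields the required coloring. In case (I) the points that are left over get the color $*$.
\end{proof}

The next lemma is the counterpart of lemma \ref{lm:two}: passing over one exponentiation costs only $2k$ points.

\begin{lemma}\label{lm:force}
Let $\omega<\theta<\nu$ satisfy $\theta^{<\theta}=\theta$ and $\nu^{<\nu}=\nu$. There is a ${<}\theta$-closed, $\theta^+$-cc poset with a dense subset of size $\nu$ which forces $2^\theta=\nu$ and the following: for every coloring problem with at most $\theta$ colors and every $m$,
\[
E(\theta,m)\ \text{ implies }\ E(\nu,m+2).
\]
\end{lemma}

\begin{proof}
Note first that ${<}\theta$-closed forcing does not change the truth value of $E(\theta,m)$. Fix a problem with at most $\theta$ colors and an $m$ for which this statement holds. Let $V$, $\acal$, $f$ be as in $E(\nu,m+2)$, with $V$ an ordinal.

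Let $Q(V,\acal,f)$ consist of all colorings $p$ of closed sets of size less than $\theta$ that agree with $f$ and are good on each member contained in $\dom p$. Order it by reverse inclusion. It is closed under unions of chains of length less than $\theta$.

\medskip
\noindent{\bf Claim.} {\em If $p,q\in Q(V,\acal,f)$ agree on their common domain and $Y\in[V]^{<\theta}$, then $p$ and $q$ have a common extension whose domain includes $Y$.}

\smallskip
Let $Z$ be the closure of $Y\cup\dom p\cup\dom q$. A member contained in neither $\dom p$ nor $\dom q$ has at most $k$ points in each. So at most $b-(m+2)k+2k=b-mk$ of its points are colored by $f\cup p\cup q$. Apply $E(\theta,m)$ to $(f\rest Z)\cup p\cup q$ and to all such members contained in $Z$. This proves the claim.

\medskip
In particular, $Q(V,\acal,f)$ adds a good coloring that extends $f$. Let $\langle P_\alpha,\dot Q_\alpha:\alpha<\nu\rangle$ be an iteration of posets of this form with supports of size less than $\theta$, and let $P=P_\nu$. It is ${<}\theta$-closed. Call $p\in P$ {\em determined} if for each $\alpha\in\supp p$ there is a ground model function $\bar p_\alpha$ such that $p\rest\alpha$ forces $p(\alpha)=\bar p_\alpha$.

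The determined conditions are dense. Given $p_0$, use ${<}\theta$-closure to find $p_0\ge p_1\ge\cdots$ such that $p_{j+1}\rest\alpha$ decides $p_j(\alpha)$ for all $\alpha\in\supp p_j$. At each coordinate in the union of the supports, take the union of the decided values. By induction on the coordinates, this is a determined condition below every $p_j$. It follows that $P$ has a dense subset of size at most $\nu^{<\theta}=\nu$.

A determined condition $p$ is described by the partial function $(\alpha,v)\mapsto\bar p_\alpha(v)$. This function has size less than $\theta$, and its values lie in a fixed set of size $\theta$. By $\theta^{<\theta}=\theta$ and the $\Delta$-system lemma, among any $\theta^+$ determined conditions there are two, $p$ and $q$, whose functions agree on their common domain. Define a common extension $r$ with support $\supp p\cup\supp q$ by recursion. If $r\rest\alpha$ extends both $p\rest\alpha$ and $q\rest\alpha$, then by the claim it forces that $p(\alpha)$ and $q(\alpha)$ have a common extension, and we let $r(\alpha)$ name one. So $P$ is $\theta^+$-cc. The same arguments apply to each $P_\alpha$.

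As $\nu$ is regular and $\nu\ge\theta^+$, every triple $(V,\acal,f)$ with $V<\nu$ in the final model appears at some stage before $\nu$. As $\nu^{<\nu}=\nu$, at each stage there are only $\nu$ nice names for such triples. The usual bookkeeping therefore lets us treat all relevant problems, numbers $m$ and triples. We also use $Q(\theta,\emptyset,\emptyset)$, which adds a new subset of $\theta$, at cofinally many stages. Then $2^\theta=\nu$ in the extension.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:sharp}]
First force $MA+2^\omega=\nu_1$ by a ccc poset of size $\nu_1$. Then, for $j=1,\dots,N-1$ in turn, apply lemma \ref{lm:force} with $\theta=\nu_j$ and $\nu=\nu_{j+1}$. Before step $j$ we have $2^{<\nu_j}=\nu_j$, and GCH holds from $\nu_j$ on, so the lemma applies. Cofinalities are preserved, and counting names shows that the continuum function is as stated. Step $j$ and the later steps add no sequences of ordinals of length less than $\nu_j$. So in the final model:
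\begin{enumerate}[(A)]
\item $E(\nu_1,2)$ holds for all problems;
\item for $1\le j<N$ and problems with at most $\nu_j$ colors, $E(\nu_j,m)$ implies $E(\nu_{j+1},m+2)$.
\end{enumerate}

We work in this model. For every $\rho$ and $n$, one of the following two cases holds.

\smallskip
\noindent{\bf Case 1:} $\nu_j\le\theta_n<\theta_{n+1}<\nu_{j+1}$ for some $j<N$. Then $\theta_{n+2}=\nu_{j+1}$.

\smallskip
\noindent{\bf Case 2:} $\theta_{n+2}=\theta_{n+1}^+$.

\smallskip
\noindent Indeed, if $\theta_n\ge\nu_N$ then $2^{\theta_{n+1}}=\theta_{n+1}^+$. If $\nu_j\le\theta_n<\nu_{j+1}\le\theta_{n+1}$, then $(2^{\theta_n})^\sharp=\nu_{j+1}^+\le\theta_{n+1}^+$.

\smallskip
(a) Consider a problem of kind (F) with $\rho$ colors, where $\theta_2(\rho)=\rho^+$. We prove
\begin{equation}\tag{$*_n$}
E(\theta_n,n-1)
\end{equation}
by induction on $n$. Lemma \ref{lm:basic}(1) gives $(*_1)$ and $(*_2)$. Assume $(*_n)$ and $(*_{n+1})$. In Case 2, $(*_{n+2})$ follows from $(*_{n+1})$ by lemma \ref{lm:basic}(2). In Case 1 we need $E(\nu_{j+1},n+1)$, and there are three possibilities.
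\begin{itemize}
\item If $j=0$, use (A).
\item If $j\ge1$ and $\rho\le\nu_j$, then $(*_n)$ implies $E(\nu_j,n-1)$, and (B) applies.
\item If $j\ge1$ and $\rho>\nu_j$, consider the same problem with $\nu_j$ colors. It satisfies $E(\nu_j,0)$, hence $E(\nu_{j+1},2)$ by (B). The latter remains true with $\rho$ colors.
\end{itemize}
Now let $n=\lceil t/k\rceil$. Then $b-(n-1)k\ge0$, so $(*_n)$ applies to $f=\emptyset$ and gives $\ccf(\lambda,t,k+1)\le\rho$ for $\lambda<\theta_n$. The converse is theorem \ref{tm:zfc}(a).

\smallskip
(b) Let $\theta_n=\theta_n(\omega)$. As $\nu_1\ge\omega_2$, we have $\theta_2=\omega_1$ and $\theta_3=\nu_1$. We claim that $(*_n)$ holds for all $n\ge3$ and all problems of kind (I). Statement (A) is $(*_3)$. For $n\ge2$ we derive $(*_{n+2})$ as before. In Case 2 we use $(*_{n+1})$. In Case 1 we have $j\ge1$ because $\theta_{n+1}\ge\nu_1$. Hence $\theta_n\ge\nu_1$, so $n\ge3$, and we may use $(*_n)$ and (B).

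Let $n\ge2$ and $x=\lfloor nk/2\rfloor+1$. Then $b-nk=2x-1-nk\ge0$. So $(*_{n+1})$ gives $\wccf(\lambda,\omega,k+1)\le x$, and hence $\ccf(\lambda,\omega,k+1)\le x+1$, for $\lambda<\theta_{n+1}$. For $\lambda\ge\theta_n$ the reverse inequalities are theorem \ref{tm:zfc}(c).
\end{proof}

The value of $\ccf(\omega_2,\omega,2)$ is discussed, but not determined, in \cite[Section 7]{HJSS}. Our lemmas determine it under Martin's axiom.

\begin{corollary}
$MA_{\omega_1}$ implies $\wccf(\omega_2,\omega,2)=2$ and $\ccf(\omega_2,\omega,2)=3$.
\end{corollary}

\begin{proof}
Lemmas \ref{lm:ma} and \ref{lm:basic}(2) give $E(\omega_3,3)$. Apply this in case (I) with $k=1$, $x=2$ and $f=\emptyset$. The lower bounds follow from corollary \ref{cor:succ}.
\end{proof}

\section{Consistent lower bounds}

Let $P=Fn(\nu,2)$ be the poset adding $\nu$ Cohen reals, and let $G$ denote the generic filter. Hardness need not be preserved by $P$, so we step up a stronger property.

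\begin{definition}
A $\rho$-labeled $n$-system is {\em robust} if, whenever $q_i\in P$ ($i\in I$) have pairwise disjoint domains, $P$ forces that for every $f:V\to\rho$ there is $i\in I$ with $q_i\in G$ and $f[e_i]=\{\ell(i)\}$.
\end{definition}

Taking all $q_i$ empty, we see that a robust system is hard in the extension.

\begin{lemma}\label{lm:robust}
If $\rho\le\lambda$ and there is a robust $\rho$-labeled $n$-system of size at most $\lambda$, then there is a robust $\rho$-labeled $(n+1)$-system of size $2^\lambda$.
\end{lemma}

\begin{proof}
Using a bijection between $\rho$ and $\rho\times\omega$, regard the labels of the given system as pairs $(a,m)\in\rho\times\omega$. Carry out the construction of lemma \ref{lm:one} with $\mu=2^\lambda$, but give the edge with index $(\gamma,i)$ the label $a$ when $\ell(i)=(a,m)$. Let $q_{\gamma,i}$ be conditions with pairwise disjoint domains, and let $\dot f$ be a name for a map from $W$ to $\rho$.

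Call $r\in P$ an {\em $a$-kernel} if there are distinct points $w_\eta\in W$ and conditions $s_\eta$ with pairwise disjoint domains, for $\eta<\lambda^+$, such that each $r\cup s_\eta$ is a condition forcing $\dot f(w_\eta)=a$. For each $a<\rho$ let $\{r_{a,m}:m<m_a\}$, where $m_a\le\omega$, be maximal among the antichains that consist of $a$-kernels.

Suppose that $r$ forces the color $a$ to occur on $\lambda^+$ levels. Then $\lambda^+$ distinct points are forced to have color $a$ by extensions of $r$. By the $\Delta$-system lemma, some extension of $r$ is an $a$-kernel. The same holds for every $r'\le r$, so $\{r_{a,m}:m<m_a\}$ is predense below $r$. In the extension, the colors occurring on at most $\lambda$ levels are confined to boundedly many levels. By the ccc there is thus $\xi_0<\lambda^+$ for which the following is forced:
\begin{equation}\label{eq:ker}
\text{if $a$ occurs on a level $\xi\ge\xi_0$, then $r_{a,m}\in G$ for some $m<m_a$.}
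\end{equation}

By a recursion of length at most $\lambda$, choose distinct points $z(i)\in W$ and conditions $s_i$ with pairwise disjoint domains, for $i\in I$, as follows. Let $\ell(i)=(a,m)$. If $m<m_a$, take for $(z(i),s_i)$ one of the $\lambda^+$ pairs witnessing that $r_{a,m}$ is an $a$-kernel; the earlier choices exclude at most $\lambda$ of them. Otherwise take any new point and $s_i=\emptyset$.

For all large $\xi<\lambda^+$ the pair $(\xi,z)$ is a guess. The sets $\bigcup_i\dom q_{(\xi,z),i}$ are pairwise disjoint as $\xi$ varies. So we can fix a guess $\gamma=(\xi,z)$ with $\xi\ge\xi_0$ for which this set misses $\bigcup_i\dom s_i$. Then the $s_i\cup q_{\gamma,i}$, $i\in I$, are conditions with pairwise disjoint domains.

Pass to the extension. By \eqref{eq:ker} we can color each $v\in V$ by a pair $(a,m)$ such that $a=f(v^\gamma)$, $m<m_a$ and $r_{a,m}\in G$. Since the given system is robust, there is $i$ such that $s_i\cup q_{\gamma,i}\in G$ and all of $e_i$ has the color $\ell(i)=(a,m)$. Then $f[e_i^\gamma]=\{a\}$. Moreover $r_{a,m}\cup s_i\in G$, so $f(z(i))=a$. Hence the edge with index $(\gamma,i)$ is as required.
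\end{proof}

\begin{proof}[Proof of theorem \ref{tm:cohen}]
A single vertex with $\omega$ edges of each label is a robust $\rho$-labeled $1$-system, because $G$ contains one of any infinitely many ground model conditions with pairwise disjoint domains. By GCH and lemma \ref{lm:robust}, for all $\rho$ and $n$ the ground model has a robust $\rho$-labeled $n$-system of size $\rho^{+(n-1)}$. These systems are hard in the extension, which has the same cardinals. Lemmas \ref{lm:fin} and \ref{lm:inf}, applied there, give the lower bounds. The remaining implication in \eqref{eq:gch} is \cite[Theorem 2.1]{HJSS}.
\end{proof}

We end with two questions. The first concerns the simplest continuum function not covered by theorem \ref{tm:sharp}, namely $2^\omega=\omega_2<2^{\omega_1}$, for which $\theta_3(\omega)=\omega_3$.

\begin{problem}\label{pr:c}
Does $2^\omega=\omega_2$ imply $\ccf(\omega_2,3,2)>\omega$?
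\end{problem}

A positive answer to the second would give the monotonicity conjectured in \cite{HJSS} in the case of finite sets.

\begin{problem}
Is it provable in ZFC that, for $k<t<\omega$, the value of $\ccf(\lambda,t,k+1)$ depends only on $\lambda$ and $\lceil t/k\rceil$?
\end{problem}

\end{document}
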